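\documentclass[11pt]{amsproc}
\usepackage{amssymb,amsmath,amsthm,enumerate,booktabs}
\usepackage{url,hyperref}
\hypersetup{citecolor=blue, linkcolor=blue, colorlinks=true}
\usepackage[margin=2cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{result}[theorem]{Result}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\PG{\mathsf{PG}}
\newcommand\Qm{\mathsf{Q}^-}
\newcommand\Herm{\mathsf{H}}
\newcommand\FF{\mathbb{F}}
\newcommand\calO{\mathcal{O}}
\newcommand\calS{\mathcal{S}}
\newcommand\calV{\mathcal{V}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand{\erz}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}

\title{On special sets of the Hermitian surface and pseudo-ovals of $\PG(5,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
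\keywords{elliptic quadric, Hermitian surface, special set, pseudo-oval, planar function}
\subjclass[2020]{51E12, 51E20, 51E21, 05B10}

\begin{document}

\begin{abstract}
We prove that every special set of the Hermitian surface $\Herm(3,q^2)$ is a Hermitian Veronesean, which solves a problem of Shult (2005). Dually, every pseudo-oval consisting of lines of the elliptic quadric $\Qm(5,q)$ is a pseudo-conic. For odd primes $p$ we show that every pseudo-oval of $\PG(5,p)$ is a pseudo-conic, so that every translation generalised quadrangle of order $p^2$ is classical. The second proof includes a classification of the planar functions on the field of order $p^2$.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Segre \cite{Segre}, the ovals of a Desarguesian plane of odd order are the conics. In 1971, Thas \cite{Thas71} introduced an analogue of ovals in higher dimension. A \emph{pseudo-oval} of $\PG(3n-1,q)$ is a set of $q^n+1$ subspaces of projective dimension $n-1$, any three of which span the whole space. Field reduction turns a conic of $\PG(2,q^n)$ into a pseudo-oval, called a \emph{pseudo-conic}, and it is a long-standing problem whether there are other examples when $q$ is odd. Such an example would give a new generalised quadrangle of order $q^n$; see \cite[Section 8.7]{PT} and \cite{TTVM}. Casse, Thas and Wild \cite{CTW} showed that there is none for which the projection from some element lies in a regular spread.

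In the first open case, $n=2$, the natural place to look is the elliptic quadric $\Qm(5,q)$. Its dual is the Hermitian surface $\Herm(3,q^2)$, and a pseudo-oval made of lines of the quadric corresponds to what Shult \cite{Shult} called a \emph{special set} of the surface (see Table \ref{tbl:dictionary}). The only known special set is the \emph{Hermitian Veronesean}, an elliptic quadric $\Qm(3,q)$ in a Baer subgeometry of $\PG(3,q^2)$, $q$ odd. Shult asked whether there are others.

\begin{table}[ht]
\begin{center}
\begin{tabular}{ll}
\toprule
$\Qm(5,q)$ & $\Herm(3,q^2)$\\
\midrule
disjoint lines & noncollinear points\\
lines with a transversal on the quadric & points in a tangent plane\\
pseudo-oval & special set\\
pseudo-conic & Hermitian Veronesean\\
\bottomrule
\end{tabular}
\end{center}
\caption{The two forms of Shult's problem}\label{tbl:dictionary}
\end{table}

This question belongs to the study of highly regular substructures of $\Qm(5,q)$ and their association schemes. An elliptic quadric in a Baer subgeometry is the source of the hemisystems of Cossidente and Penttila \cite{CP} and, for $q$ even, of the relative hemisystems and cometric schemes of Penttila and Williford \cite{PW}. Bamberg and Metsch \cite{BM} used eigenspaces and counting to characterise the smallest intriguing sets of the Penttila-Williford scheme. Bamberg, Monzillo and Siciliano \cite{BMS} then treated pseudo-ovals of $\Qm(5,q)$ as Delsarte designs in a scheme on lines of the quadric. Their work, like that of Cossidente, King and Marino \cite{CKM}, Thas \cite{Thas11}, and Bamberg and Van de Voorde \cite{BV}, characterises the classical example under additional hypotheses, typically that triples of elements are `in perspective'. We show that no additional hypothesis is needed.

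\begin{theorem}[Paraphrase of Theorem \ref{special} and Corollary \ref{elliptic}]\label{introA}
Every special set of $\Herm(3,q^2)$ is a Hermitian Veronesean. Every pseudo-oval of $\PG(5,q)$ that is contained in an elliptic quadric is a pseudo-conic.
\end{theorem}

Over a prime field we can do without the quadric, and we obtain the full analogue of Segre's theorem.

\begin{theorem}[Paraphrase of Theorem \ref{prime} and Corollary \ref{tgq}]\label{introB}
Let $p$ be an odd prime. Every pseudo-oval of $\PG(5,p)$ is a pseudo-conic. Hence every translation generalised quadrangle of order $(p^2,p^2)$ is isomorphic to $\mathsf{Q}(4,p^2)$.
\end{theorem}

The two proofs are independent. The first, in Section \ref{section:special}, adapts Segre's lemma of tangents to pairs of points of the surface. The second uses planar functions. A map $\varphi$ between two finite abelian groups of the same order is \emph{planar} \cite{DO} if $y\mapsto\varphi(y+d)-\varphi(y)$ is bijective for each $d\ne0$. Gluck \cite{Gluck}, Hiramine \cite{Hiramine}, and R\'onyai and Sz\H{o}nyi \cite{RS} proved that the planar functions on $\FF_p$ are quadratic, and Coulter \cite{Coulter} determined the planar monomials on $\FF_{p^2}$. In Section \ref{section:planar} we determine all planar functions on $\FF_{p^2}$.

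\begin{theorem}[Paraphrase of Theorem \ref{planar}]\label{introC}
Let $p$ be an odd prime. Up to $\FF_p$-linear changes of coordinates and the addition of an affine map, the only planar function on $\FF_{p^2}$ is $y\mapsto y^2$.
\end{theorem}

In Section \ref{section:prime} we attach planar functions to an arbitrary pseudo-oval of odd order and deduce Theorem \ref{introB}.

\section{Preliminaries}

Let $V$ be a vector space of dimension $3n$ over $\FF_q$, and put $r:=q^n$. We regard a pseudo-oval $\calO$ as a set of $r+1$ subspaces of $V$ of vector dimension $n$. The following is from \cite{Thas71}; see also \cite[Section 8.7]{PT}.

\begin{result}[\cite{Thas71}]\label{tangentspace}
Each $X\in\calO$ lies in a unique subspace $T_X$ of dimension $2n$ that meets all other elements of $\calO$ trivially.
\end{result}

We call $T_X$ the \emph{tangent space} at $X$. The next lemma is also known \cite[8.7.2]{PT}. We include its proof, which is Qvist's argument for ovals.

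\begin{lemma}\label{parity}
Let $q$ be odd and let $v$ be a nonzero vector of $V$. If $v$ lies in an element of $\calO$, then it lies in exactly one tangent space. Otherwise it lies in $0$ or $2$ tangent spaces. In particular, any three tangent spaces have trivial intersection.
\end{lemma}

\begin{proof}
The first statement is clear. Suppose that $v$ lies in no element of $\calO$, and let $X\in\calO$. The images in $V/X$ of $T_X$ and of the other $r$ elements form a spread. So either $v\in T_X$, or else $v\in X+Y$ for a unique $Y\in\calO$. The elements $X$ with $v\notin T_X$ thus come in pairs. As $r+1$ is even, $v$ lies in an even number of tangent spaces.

It follows that the $r$ subspaces $T_X\cap T_Y$, $Y\ne X$, cover $T_X\setminus X$. Each of them has $r-1$ nonzero vectors, because $T_X+T_Y=V$. Since $|T_X\setminus X|=r(r-1)$, no vector of $T_X\setminus X$ is covered twice.
\end{proof}

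\begin{result}[Barlotti \cite{Barlotti}, Panella \cite{Panella}]\label{ovoid}
For $q$ odd, a set of $q^2+1$ points of $\PG(3,q)$, no three on a line, is an elliptic quadric.
\end{result}

Let $h$ be a nondegenerate Hermitian form on $\FF_{q^2}^4$, linear in the first variable. Its isotropic points form $\Herm(3,q^2)$, and two distinct points of the surface are \emph{collinear} if they are orthogonal. A \emph{special set} is a set $\calS$ of $q^2+1$ points of $\Herm(3,q^2)$ such that
\begin{enumerate}[(S1)]
\item no two points of $\calS$ are collinear, and
\item no point of $\Herm(3,q^2)$ is collinear to three points of $\calS$.
\end{enumerate}

\begin{remark}\rm
Two other definitions are in use, and both imply (S1) and (S2). One asks that any three points of $\calS$ span a non-tangent plane, and then the implication is immediate. The other asks that each point of the surface outside $\calS$ is collinear to $0$ or $2$ points of $\calS$. In this case $\calS$ is not a generator, so each generator has at most two points in $\calS$. If a generator meets $\calS$ only in $P$, then its other $q^2$ points are collinear to $q^2$ further points of $\calS$, none of them collinear to $P$. So if $P,R\in\calS$ were collinear, then every generator on $P$ or $R$ would have two points in $\calS$. Moreover, every point of $\calS$ would be collinear to $P$ or $R$, since the other points of $PR$ already have two neighbours in $\calS$. This gives $q^2+1=2q+2$, which is impossible.
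\end{remark}

The classical examples will be needed in the next section.

\begin{example}[The Hermitian Veronesean]\label{veronesean}\rm
Let $q$ be odd and $h(x,y)=x_0y_3^q+x_3y_0^q-x_1y_1^q-x_2y_2^q$. On the $\FF_q$-space
\[
W_0:=\{(a,z,z^q,b)\mid a,b\in\FF_q,\ z\in\FF_{q^2}\}
\]
the form $h$ is symmetric and bilinear over $\FF_q$, and its quadratic form $2(ab-z^{q+1})$ is elliptic. The singular points form the Hermitian Veronesean
\[
\calV:=\{\erz{(1,t,t^q,t^{q+1})}\mid t\in\FF_{q^2}\}\cup\{\erz{(0,0,0,1)}\}.
\]
\end{example}

\begin{example}[A pseudo-conic on $\Qm(5,q)$]\label{pseudoconic}\rm
Let $q$ be odd, and let $\Tr$ be the trace from $\FF_{q^2}$ to $\FF_q$, with kernel $\delta\FF_q$. Choose $\theta$ such that $\theta/\delta$ is a non-square of $\FF_{q^2}$. Since all elements of $\FF_q$ are squares in $\FF_{q^2}$, the binary quadratic form $\Tr(\theta y^2)$ is anisotropic. Therefore $\Tr(\theta(y^2-xz))$ is an elliptic quadratic form on the $6$-dimensional $\FF_q$-space $\FF_{q^2}^3$. It vanishes on the pseudo-conic obtained from $y^2=xz$.
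\end{example}

\section{Special sets of the Hermitian surface}\label{section:special}

In this section $\calS$ is a special set of $\Herm(3,q^2)$. We choose a representing vector for each point of $\calS$, and write $S$ for the set of these vectors. By (S1), we have $h(a,b)\ne0$ for distinct $a,b\in S$.

\begin{lemma}\label{bijection}
Let $a\in S$, and let $\erz{u}$ be a point of the surface collinear to $\erz{a}$. Then
\[
x\mapsto\frac{h(x,u)}{h(x,a)}
\]
is a bijection from $S\setminus\{a\}$ onto $\FF_{q^2}$.
\end{lemma}

\begin{proof}
Suppose that distinct vectors $x$ and $x'$ have the same image $\lambda$. Then both are orthogonal to $w:=u-\lambda^qa$. The point $\erz{w}$ lies on the generator $\erz{a,u}$ and is different from $\erz{a}$, so it is not in $\calS$. It is collinear to $\erz{a}$, $\erz{x}$ and $\erz{x'}$, contrary to (S2). So the map is injective, and both sets have $q^2$ elements.
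\end{proof}

As in Segre's lemma of tangents, we now use that the product of the nonzero elements of a finite field is $-1$. For $a\in S$ put
\[
\Pi(a):=\prod_{x\in S\setminus\{a\}}h(x,a).
\]

\begin{lemma}\label{product}
For distinct $a,b\in S$ we have $\Pi(a)\,h(a,b)=\Pi(b)\,h(b,a)$.
\end{lemma}

\begin{proof}
Take a generator on $\erz{a}$, and let $\erz{u}$ be its point collinear to $\erz{b}$. By (S1), the point $\erz{u}$ is different from $\erz{a}$ and $\erz{b}$. The bijection of Lemma \ref{bijection} sends $b$ to $0$, and hence maps $S\setminus\{a,b\}$ onto $\FF_{q^2}\setminus\{0\}$. Therefore
\[
\prod_{x\in S\setminus\{a,b\}}h(x,a)=-\prod_{x\in S\setminus\{a,b\}}h(x,u).
\]
The same argument applies with $a$ and $b$ interchanged and with the same vector $u$, and the right-hand side does not change. Thus $\Pi(a)/h(b,a)=\Pi(b)/h(a,b)$.
\end{proof}

Lemma \ref{product} implies that $h(a,b)h(b,c)h(c,a)\in\FF_q$ for all $a,b,c\in S$. This is the condition, studied in \cite{BMS,CKM}, that all triples are in perspective, and it is known to force the classical example. We give a direct argument, which also recovers the known fact that there are no special sets for even $q$.

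\begin{theorem}\label{special}
Let $\calS$ be a special set of $\Herm(3,q^2)$. Then $q$ is odd, and a unitary transformation maps $\calS$ to the Hermitian Veronesean $\calV$.
\end{theorem}

\begin{proof}
Fix $a_0\in S$, and choose the other representing vectors such that $h(a,a_0)=1$ for all $a\ne a_0$. Lemma \ref{product} gives $\Pi(a)=\Pi(a_0)$ for all $a\in S$. Applying the lemma again, we find that $h(a,b)=h(b,a)=h(a,b)^q$. So $h(a,b)\in\FF_q$ for all $a,b\in S$.

Let $U$ be the $\FF_{q^2}$-span of $S$. A nonzero vector in the radical of $U$ would be isotropic and orthogonal to all of $S$, which (S1) and (S2) exclude. So $U$ is nondegenerate. Choose a basis of $U$ inside $S$, and let $W$ be its $\FF_q$-span. The Gram matrix of this basis is invertible with entries in $\FF_q$, and the products of a vector of $S$ with the basis vectors lie in $\FF_q$. Hence $S\subseteq W$. The restriction of $h$ to $W$ is a nondegenerate symmetric bilinear form over $\FF_q$.

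Suppose that $q$ is even. As the basis vectors are isotropic, this form is alternating, and $|\calS|>q+1$ gives $\dim W=4$. Any three vectors of $S$ are then orthogonal to some nonzero vector of $W$, which is isotropic. This contradicts (S1) or (S2).

So $q$ is odd, and $\calS$ consists of $q^2+1$ pairwise non-orthogonal points of a nondegenerate quadric in projective dimension at most $3$. Unless this quadric is $\Qm(3,q)$, it has at most $q+1$ such points. Hence $W$ is a $4$-dimensional space of elliptic type, and $\calS$ is the set of all its singular points. There is an isometry from $W$ to the space $W_0$ of Example \ref{veronesean}. Its $\FF_{q^2}$-linear extension is unitary and maps $\calS$ to $\calV$.
\end{proof}

\begin{corollary}\label{elliptic}
If a pseudo-oval of $\PG(5,q)$ consists of lines of $\Qm(5,q)$, then $q$ is odd and the pseudo-oval is a pseudo-conic.
\end{corollary}

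\begin{proof}
The lines of a pseudo-oval are pairwise disjoint. No three of them have a common transversal, as they would then lie in a hyperplane. So the duality between $\Qm(5,q)$ and $\Herm(3,q^2)$ given by the Klein correspondence \cite[3.2.3]{PT} takes the pseudo-oval to a special set. Under this correspondence, unitary transformations induce collineations of $\PG(5,q)$. By Theorem \ref{special}, $q$ is odd and any two pseudo-ovals on $\Qm(5,q)$ are equivalent under a collineation. One of them is a pseudo-conic, by Example \ref{pseudoconic}.
\end{proof}

\section{Planar functions of order $p^2$}\label{section:planar}

Let $p$ be an odd prime. A function $f\colon\FF_p^2\to\FF_p$ is \emph{perfect nonlinear} if for each $d\ne0$ the function $f(y+d)-f(y)$ takes every value $p$ times. Adding an affine function preserves this property. If $\varphi\colon\FF_p^2\to\FF_p^2$ is planar, then $\mu\circ\varphi$ is perfect nonlinear for every nonzero linear form $\mu$.

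Gluck \cite{Gluck} treated planar functions on $\FF_p$ by combining character sums with Segre's theorem. We proceed similarly, with Result \ref{ovoid} in place of Segre's theorem. The first lemma is due to Kumar, Scholtz and Welch \cite{KSW} and Nyberg \cite{Nyberg}.

\begin{lemma}\label{distribution}
Let $f\colon\FF_p^2\to\FF_p$ be perfect nonlinear. There exist $\varepsilon\in\{1,-1\}$ and $c\in\FF_p$ such that $f$ takes the value $c$ exactly $p+\varepsilon(p-1)$ times, and every other value exactly $p-\varepsilon$ times.
\end{lemma}

\begin{proof}
Let $\zeta$ be a primitive complex $p$-th root of unity and put $G:=\sum_y\zeta^{f(y)}$. Then
\[
G\overline{G}=\sum_d\sum_y\zeta^{f(y+d)-f(y)}=p^2.
\]
There is only one prime ideal of $\mathbb{Z}[\zeta]$ above $p$, so $G$ and $\overline{G}$ generate the same ideal, namely $(p)$. Thus $G/p$ is an algebraic integer all of whose conjugates have absolute value $1$. By Kronecker's theorem, $G=\varepsilon p\zeta^c$ for some $\varepsilon$ and $c$. The only rational linear relations between $1,\zeta,\dots,\zeta^{p-1}$ are those with equal coefficients. Hence the values other than $c$ are taken the same number $m$ of times, and $c$ is taken $m+\varepsilon p$ times. Finally, $pm+\varepsilon p=p^2$.
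\end{proof}

We call $\varepsilon(f):=\varepsilon$ the \emph{sign} of $f$. Counting the zeros of $f$ modulo $p$ gives
\begin{equation}\label{signformula}
\varepsilon(f)=\sum_{y\in\FF_p^2}f(y)^{p-1}\qquad\text{in }\FF_p.
\end{equation}

\begin{lemma}\label{constantsign}
If $f$ is perfect nonlinear and $\ell$ is affine, then $\varepsilon(f+\ell)=\varepsilon(f)$.
\end{lemma}

\begin{proof}
Consider $\sum_y(f(y)+\lambda\ell(y))^{p-1}$ as a polynomial in $\lambda$. The coefficient of $\lambda^{p-1}$ is the number of $y$ with $\ell(y)\ne0$, which is divisible by $p$. So the polynomial has degree at most $p-2$, and its values on $\FF_p$ sum to zero. By \eqref{signformula}, the integer $\sum_{\lambda\in\FF_p}\varepsilon(f+\lambda\ell)$ is divisible by $p$. It is a sum of $p$ signs, so it is odd, and hence equal to $p$ or $-p$. Thus all the signs agree.
\end{proof}

\begin{lemma}\label{negative}
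A perfect nonlinear function $f$ of sign $-1$ is the sum of an anisotropic quadratic form and an affine function.
\end{lemma}

\begin{proof}
In $\PG(3,p)$, with coordinates $(X_0,Y_1,Y_2,Z)$, let $P:=\erz{(0,0,0,1)}$ and
\[
E:=\{\erz{(1,y_1,y_2,f(y))}\mid y\in\FF_p^2\}\cup\{P\}.
\]
The plane $X_0=0$ meets $E$ only in $P$, and the other planes on $P$ meet $E$ in $p+1$ points. The points of $E$ in a plane not on $P$ correspond to the zeros of $f+\ell$ for some affine function $\ell$. By Lemmas \ref{distribution} and \ref{constantsign}, there are $1$ or $p+1$ of them.

If a line has $k\ge2$ points in $E$, then each plane on it has $p+1$ points in $E$. Hence $k+(p+1)(p+1-k)=p^2+1$, that is, $k=2$. By Result \ref{ovoid}, the set $E$ is an elliptic quadric. Its tangent plane at $P$ is $X_0=0$, so it has an equation $X_0Z=g(X_0,Y_1,Y_2)$, where $g$ is a quadratic form and $g(0,Y_1,Y_2)$ is anisotropic. Then $f(y)=g(1,y_1,y_2)$.
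\end{proof}

\begin{lemma}\label{half}
If $\varphi\colon\FF_p^2\to\FF_p^2$ is planar, then there are linearly independent linear forms $\mu_1$ and $\mu_2$ such that $\mu_1\circ\varphi$ and $\mu_2\circ\varphi$ have sign $-1$.
\end{lemma}

\begin{proof}
Let $\mu$ run through $p+1$ pairwise independent linear forms. For each $y$, the number of $\mu$ with $\mu(\varphi(y))\ne0$ is $0$ or $p$. By \eqref{signformula}, the integer $\sum_\mu\varepsilon(\mu\circ\varphi)$ is divisible by $p$. It is even and has absolute value at most $p+1$, so it is zero. Thus $(p+1)/2\ge2$ of the signs are negative.
\end{proof}

\begin{theorem}\label{planar}
Let $p$ be an odd prime and let $\varphi\colon\FF_{p^2}\to\FF_{p^2}$ be planar. Then
\[
\varphi(y)=L\bigl(M(y)^2\bigr)+\alpha(y)
\]
for some invertible $\FF_p$-linear maps $L$ and $M$ and some $\FF_p$-affine map $\alpha$.
\end{theorem}

\begin{proof}
By Lemmas \ref{negative} and \ref{half}, we have $\varphi=\beta+\alpha$, where $\alpha$ is affine and the coordinates of $\beta$ are quadratic forms over $\FF_p$. For each nonzero linear form $\mu$, the quadratic form $\mu\circ\beta$ is perfect nonlinear, and hence nondegenerate. In the projective plane of binary quadratic forms, the degenerate forms make up a conic, and so the forms $\mu\circ\beta$ make up an external line. The same is true for the planar function $y\mapsto y^2$. Linear substitutions induce the group $\mathsf{PGL}(2,p)$ of the conic, which is transitive on external lines. Hence, for some $M$, the coordinates of $\beta(y)$ and those of $M(y)^2$ span the same $2$-dimensional space of forms.
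\end{proof}

\section{Pseudo-ovals of $\PG(5,p)$}\label{section:prime}

To begin with, let $\calO$ be a pseudo-oval of $\PG(3n-1,q)$, where $q$ is odd and $n$ is arbitrary. Recall that $r=q^n$. Write $\calO=\{X_t\mid t\in I\}\cup\{X_\infty\}$, where $I$ is a set of $r$ indices, two of which are called $0$ and $1$. Let $T_t$ be the tangent space at $X_t$, and put $N:=T_0\cap T_\infty$. Then
\[
V=X_0\oplus N\oplus X_\infty,\qquad T_0=X_0\oplus N,\qquad T_\infty=N\oplus X_\infty,
\]
and we write vectors accordingly as $(x,y,z)$. For $t\in I$, the space $X_t$ is a complement of $T_\infty$, and $T_t$ is a complement of $X_\infty$ containing $X_t$. So there are linear maps $A_t$, $B_t$ and $C_t$ such that
\begin{align*}
X_t&=\{(x,A_tx,B_tx)\mid x\in X_0\},\\
T_t&=\{(x,y,z)\mid z=B_tx+C_t(y-A_tx)\},
\end{align*}
and $A_0$, $B_0$ and $C_0$ are zero. For $s\ne t$, the map $A_s-A_t$ is invertible because $X_s+X_t+X_\infty=V$, and $C_s-C_t$ is invertible because $T_s\cap T_t\cap T_\infty=0$.

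Let $x$ be a nonzero vector of $X_0$. Then $t\mapsto A_tx$ is a bijection from $I$ onto $N$, and we define
\[
\varphi_x\colon N\to X_\infty,\qquad \varphi_x(A_tx):=B_tx.
\]
The graph $\Sigma_x:=\{(x,y,\varphi_x(y))\mid y\in N\}$ consists of those vectors of the coset $x+T_\infty$ that lie in an element of $\calO$. This coset is disjoint from $T_\infty$. Writing $\chi$ for characteristic functions, Lemma \ref{parity} therefore gives
\begin{equation}\label{mod2}
\chi_{\Sigma_x}(a)\equiv\sum_{t\in I}\chi_{T_t}(a)\pmod 2\qquad\text{for all }a\in x+T_\infty.
\end{equation}
The next two lemmas follow from this congruence. Related parity arguments for antiregular quadrangles appear in \cite{BBW}.

\begin{lemma}\label{sliceplanar}
The function $\varphi_x$ is planar.
\end{lemma}

\begin{proof}
For $v\in T_\infty\setminus X_\infty$, let $m(v)$ be the number of $a\in\Sigma_x$ with $a+v\in\Sigma_x$. We must show that $m(v)=1$. By \eqref{mod2},
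\[
m(v)\equiv\sum_{s,t\in I}|\{a\in x+T_\infty\mid a\in T_s,\ a+v\in T_t\}|\pmod 2.
\]
If $s\ne t$, then the natural map from $V$ to $V/T_\infty\oplus V/T_s\oplus V/T_t$ is bijective, so the summand is $1$. If $s=t$, then the summand is $r$ when $v\in T_t$, and $0$ otherwise. By Lemma \ref{parity}, there is exactly one $t\in I$ with $v\in T_t$. So the sum is $r(r-1)+r=r^2$, and $m(v)$ is odd.

There are $r(r-1)$ vectors $v$. The numbers $m(v)$ add up to the number of ordered pairs of distinct vectors of $\Sigma_x$, which is also $r(r-1)$. Hence $m(v)=1$ for all $v$.
\end{proof}

\begin{lemma}\label{oddsection}
Let $t\in I$, and let $K$ be a hyperplane of $V$ containing $T_t$. Then $|K\cap\Sigma_x|$ is odd.
\end{lemma}

\begin{proof}
By \eqref{mod2},
\[
|K\cap\Sigma_x|\equiv\sum_{s\in I}|K\cap T_s\cap(x+T_\infty)|\pmod 2.
\]
The set $T_s\cap(x+T_\infty)$ is a coset of $T_s\cap T_\infty$. If $s=t$, it is contained in $K$. If $s\ne t$, then $T_s\cap T_\infty$ is a complement of $T_t$ and so is not contained in $K$, and again the coset meets $K$. Each of the $r$ summands is therefore a power of $q$, and the sum is odd.
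\end{proof}

\begin{theorem}\label{prime}
For every odd prime $p$, every pseudo-oval of $\PG(5,p)$ is a pseudo-conic.
\end{theorem}

\begin{proof}
We use the above notation with $q=p$ and $n=2$. Fix a nonzero $x\in X_0$. By Lemmas \ref{sliceplanar} and \ref{half}, there are independent linear forms $\mu_1$ and $\mu_2$ on $X_\infty$ such that both functions $\mu_i\circ\varphi_x$ have sign $-1$. Lemma \ref{negative} shows that $\varphi_x(y)$ is the sum of an affine map and $\beta(y,y)$, where $\beta\colon N\times N\to X_\infty$ is symmetric and bilinear, and the quadratic forms $\kappa_i(y):=\mu_i(\beta(y,y))$ are anisotropic.

Let $t\in I$ and $i\in\{1,2\}$. By completing the square, we find $y_0\in N$ and $c\in\FF_p$ such that
\[
\mu_i\bigl(\varphi_x(y)-B_tx-C_t(y-A_tx)\bigr)=\kappa_i(y-y_0)+c\qquad\text{for all }y\in N.
\]
The zeros of this function correspond to the vectors of $\Sigma_x$ in a hyperplane containing $T_t$. Their number is odd by Lemma \ref{oddsection}, whereas it would be $p+1$ if $c\ne0$. So $c=0$, and $y_0$ is the only zero. As $A_tx$ is a zero, we have $y_0=A_tx$. Since this holds for both values of $i$,
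\begin{equation}\label{taylor}
\varphi_x(y)=B_tx+C_t(y-A_tx)+\beta(y-A_tx,\,y-A_tx)\qquad\text{for all }y\in N\text{ and }t\in I.
\end{equation}

Taking $t=0$ gives $\varphi_x(y)=\beta(y,y)$. Comparing the terms of \eqref{taylor} that are linear in $y$ then gives $C_ty=2\beta(y,A_tx)$. Hence $C_tA_sx=2\beta(A_sx,A_tx)$ is symmetric in $s$ and $t$, and $C_tA_tx=2\varphi_x(A_tx)=2B_tx$. As $x$ was arbitrary,
\begin{equation}\label{commute}
C_tA_s=C_sA_t\quad\text{and}\quad C_tA_t=2B_t\qquad\text{for all }s,t\in I.
\end{equation}

Identify $X_0$, $N$ and $X_\infty$ in such a way that $A_1$ and $\frac12C_1$ are the identity. With $s=1$, equation \eqref{commute} gives $C_t=2A_t$. It follows that the maps $A_t$ commute and that $B_t=A_t^2$. The commutative algebra generated by the $A_t$ acts irreducibly on $X_0$, since $\{A_tx\mid t\in I\}=X_0$ for each $x\ne0$. By Schur's lemma it is a field, and its order is at most $|X_0|=p^2$. So it consists precisely of the $p^2$ maps $A_t$. We may thus identify both $I$ and $X_0$ with $\FF_{p^2}$, and then
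\[
X_t=\{(x,tx,t^2x)\mid x\in\FF_{p^2}\},\qquad X_\infty=\{(0,0,z)\mid z\in\FF_{p^2}\}.
\]
This is the pseudo-conic obtained from $y^2=xz$.
\end{proof}

\begin{corollary}\label{tgq}
For every odd prime $p$, a translation generalised quadrangle of order $(p^2,p^2)$ is isomorphic to $\mathsf{Q}(4,p^2)$.
\end{corollary}

\begin{proof}
By \cite[8.7.1]{PT}, applied to the prime field of the kernel, the quadrangle is the quadrangle $T(\calO)$ of a pseudo-oval $\calO$ of $\PG(5,p)$. By Theorem \ref{prime}, it is the Tits quadrangle of a conic of $\PG(2,p^2)$, which is $\mathsf{Q}(4,p^2)$ by \cite[3.2.2]{PT}.
\end{proof}

\begin{remark}\rm
We do not settle Segre's theorem for pseudo-ovals in general. Lemmas \ref{sliceplanar} and \ref{oddsection} hold for all $n$ and all odd $q$, but Section \ref{section:planar} needs order $p^2$. In $\PG(5,q)$, $q$ odd, a counterexample could exist only if $q$ is not prime, and it could not lie on an elliptic quadric.
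\end{remark}

\end{document}
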